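\documentclass{article}
\usepackage{amssymb}
\def\Z{{\bf Z}}
\def\Qed{\rule{1ex}{1ex}}
\def\leqs{\leqslant}
\def\geqs{\geqslant}
\def\lv{\bullet}
\def\dd{\circ}
\def\sect#1{\vspace*{3ex}\noindent{\bf #1}\par\vspace*{1ex}}
\begin{document}
\centerline{\large The still-Life density theorem for every degree bound}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace*{4ex}

{\small
{\bf Abstract.} Let $\delta(n)$ be the largest density of a set
$S\subseteq\Z^2$ each of whose points has at most $n$ of its eight
neighbors in~$S$. Elkies proved the still-Life conjecture by showing that
$\delta(3)=1/2$, and found $\delta(n)$ for all $n$ other than $4$ and~$5$.
We prove that $\delta(4)=3/5$; the best earlier upper bound was
$0.608956$. We also prove that $\delta(5)=9/13$, a value announced by
Moore for which no proof seems to have been published. Thus $\delta(n)$
is determined for every~$n$. Neither proof uses a computer. We then prove
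a conjecture of Ionascu, Pritikin and Wright on finite boards, and decide
exactly when the bound $1/2$ holds in~$\Z^k$, refuting Elkies's
Conjecture~B.
}

\sect{1. The function $\delta(n)$ and its two missing values.}

Call the points of $L=\Z^2$ {\em cells}. The {\em neighbors} of a cell
are the four cells at distance~$1$ ({\em orthogonal} neighbors) and the
four at distance~$\sqrt2$ ({\em diagonal} neighbors). Given
$S\subseteq L$, a cell is {\em live} if it lies in~$S$ and {\em dead}
otherwise. Let $d(S)$ be the largest number of live neighbors of a live
cell. The {\em upper density} of~$S$ is the $\limsup$, as $r\to\infty$,
of the proportion of live cells in the box $|x_1|,|x_2|<r$. We write
$\delta(n)$ for the supremum of the upper densities of sets with
$d(S)\leqs n$.

A stable pattern in Conway's Game of Life has $d(S)\leqs3$. The main
theorem of Elkies~\cite{E}, $\delta(3)=1/2$, therefore bounds the density
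of such patterns by~$1/2$. The same paper finds $\delta(n)$ for $n\leqs2$
and $n\geqs6$. For the two remaining values it gives the sets
$$
\{x: x_1+2x_2\not\equiv0,1 \bmod 5\},\qquad
\{x: 2x_1+3x_2\not\equiv\pm1,\pm5 \bmod 13\},
$$
which show that $\delta(4)\geqs3/5$ and $\delta(5)\geqs9/13$.

The upper bounds have been harder. As reported in \cite[\S3]{E},
Kuperberg obtained $\delta(4)<5/8$ and $\delta(5)\leqs149/212$ by
weighting the cells of a finite box, and showed that this method cannot
reach $3/5$ or $9/13$ exactly. In 1995 Moore announced discharging proofs
of $\delta(4)\leqs8/13$ and $\delta(5)=9/13$. I have not seen his
arguments and know of no published version. Ionascu, Pritikin and
Wright~\cite{IPW} later used weights and linear programming to prove
$$
\delta(4)\leqs0.608956,\qquad \delta(5)\leqs0.693943,
$$
and conjectured that both lower bounds are sharp. We prove that they are.

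{\bf Theorem 1.} {\sl $\delta(4)=3/5$ and $\delta(5)=9/13$. With the
results of~\cite{E}, this gives the complete table
$$
\begin{array}{c|ccccccccc}
n&0&1&2&3&4&5&6&7&\geqs8\\ \hline
\delta(n)&1/4&1/3&1/2&1/2&3/5&9/13&4/5&8/9&1
\end{array}
$$
Moreover a set with $d(S)\leqs n$ has at most $\delta(n)(a+1)(b+1)$
cells in any $a\times b$ rectangle.}

It is enough to prove the upper bounds for periodic sets. Indeed, if $R$
is an $a\times b$ rectangle, the translates of $S\cap R$ by
$(a+1)\Z\times(b+1)\Z$ form a periodic set that obeys the same degree
bound. This gives the last assertion of the theorem, and hence the bound
on upper densities.

We treat the easier case $n=5$ in \S2 and the main case $n=4$ in~\S3.
Priority for the value of $\delta(5)$ belongs to Moore, as does the idea
of applying discharging to these two cases. The regrouping of Voronoi
cells in~\cite{E} and the ``wastage'' counts of~\cite{CSG} are related
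arguments for still Lifes. In \S4 we turn to finite boards and higher
dimensions.

\sect{2. Charges; proof that $\delta(5)=9/13$.}

The following conventions serve for both proofs. Let $S$ be periodic with
$d(S)\leqs n$, and let a fundamental domain for its periods have $P$
cells, $M$ of them live. We assign charges whose total per period is a
linear form in $P$ and~$M$. We then move them by local rules, which
preserve that total, until none is negative. Each rule is stated in one
position and applies to all images of that position under the isometries
of~$L$.

A live cell $x$ has $N^+(x)$ live orthogonal neighbors and $N^\times(x)$
live diagonal ones. When we have found $n$ live neighbors of~$x$ we say
that $x$ is {\em saturated}; all its other neighbors are then dead. We
call $x$ a {\em dot}, {\em end}, {\em tee} or {\em cross} if $N^+(x)$ is
$0$, $1$, $3$ or~$4$ respectively. If $N^+(x)=2$, we call $x$ a {\em bar}
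when those two neighbors are opposite and an {\em elbow} otherwise.

The {\em base} of an end is its live orthogonal neighbor. The {\em stem}
of a tee is the neighbor opposite its dead orthogonal neighbor. The two
diagonal neighbors of an end or tee that are adjacent to the base or stem
are its {\em inner} cells, and the other two are its {\em outer} cells.
Among the diagonal neighbors of an elbow, the {\em inner} cell is
adjacent to both live orthogonal neighbors, the {\em outer} cell to
neither, and the two {\em side} cells to one each.

A {\em square} is a $2\times2$ array of cells. It is {\em full} if all
four are live and {\em sparse} if at most one is.

Now let $n=5$. Give each dead cell the charge $9$ and each live cell the
charge~$-4$, for a total of $9P-13M$. Within each square that has both
live and dead cells, make the following transfers, in which the positive
entries mark the live cells:
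$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|cc|}\hline +\frac12&-2\\ +1&+\frac12\\ \hline\end{array}
\qquad
\begin{array}{|cc|}\hline -\frac52&-\frac52\\ +\frac52&+\frac52\\
\hline\end{array}
\qquad
\begin{array}{|cc|}\hline -2&+2\\ +2&-2\\ \hline\end{array}
\qquad
\begin{array}{|cc|}\hline -\frac32&-2\\ +5&-\frac32\\ \hline\end{array}
$$

A dead cell pays at most~$2$ in a square where its two orthogonal
neighbors are in the same state, and at most $5/2$ in the other squares,
of which there are $0$, $2$ or~$4$. So its charge stays nonnegative
unless it pays $5/2$ four times. In that case it is the middle of three
dead cells in a line and its other six neighbors are live. We call such a
cell a {\em slot}; its charge is~$-1$. A dead cell with four live
orthogonal neighbors keeps the charge~$1$. The live cells now have these
charges:
\begin{center}
\begin{tabular}{l|l}
dot or end & $\geqs1$\\
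bar & $6-2N^\times\geqs0$\\
elbow, inner cell dead & $\geqs0$; $\geqs2$ if a side or outer cell is
 dead\\
elbow, inner cell live & $\geqs1$; $\geqs2$ if the outer cell is dead\\
tee, $i$ inner and $j$ outer cells live & $3-i-2j$, where $i+j\leqs2$\\
cross & $-N^\times\geqs-1$
\end{tabular}
\end{center}
The negative cells are thus the slots, the crosses lying in a full
square, and the tees with $j=2$, which we call {\em forks}. Each needs
one unit.

Call a tee in a full square~$Q$ {\em heavy} if its diagonal neighbor
directly away from~$Q$ is live.

{\bf Lemma 1.} {\sl If a full square $Q$ contains $p$ crosses and $q$
heavy tees, then its elbows have total charge at least $p+q$.}

{\em Proof}\/: Let $Q$ contain $t$ other tees and $e$ elbows, $u$ of
which have a live outer cell. Each cell of~$Q$ has at most two live
neighbors outside~$Q$. There are $2p+q+t$ live cells outside~$Q$
orthogonally adjacent to it, each a neighbor of two of its cells. At
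least $q+u$ further live cells touch $Q$ diagonally. Hence
$$
2(2p+q+t)+q+u\leqs8=2(p+q+t+e),
$$
that is, $2e-u\geqs2p+q$. By the table the elbows carry at least
$2e-u$.~~\Qed

Each slot now takes $1/2$ from each of its two live orthogonal neighbors.
Each cross in a full square takes $1$ from the elbows of that square.

Put a fork at $v=(0,0)$ with stem $s=(0,1)$. Then $(\pm1,0)$ and
$(\pm1,-1)$ are live, while $(\pm1,1)$ and $(0,-1)$ are dead. Since $s$
is adjacent to $v$ and $(\pm1,0)$, at most two of $(-1,2),(0,2),(1,2)$
are live. The fork takes $1$ by the first of these rules that applies.
\begin{description}
\item[\rm F1.] If $(0,2)$ is dead, or both of $(\pm1,2)$ are dead, take
from~$s$.
\end{description}
Otherwise we may reflect so that $(0,2)$ and $(1,2)$ are live and
$(-1,2)$ is dead.
\begin{description}
\item[\rm F2.] If $(0,3)$ is dead, take from $(0,2)$. This is an elbow
with a dead inner cell and a dead side cell.
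\item[\rm F3.] If $(2,1)$ is live, take from the dead cell $z=(1,1)$,
whose orthogonal neighbors are all live.
\item[\rm F4.] Let $b=(1,0)$. If $(2,0)$ is dead, $b$ is an elbow with
dead inner and outer cells. If $(2,0)$ is live and $(2,-1)$ is dead, $b$
is a tee with $i=0$, $j=1$. In these two cases take from~$b$. Otherwise
$b$ is a heavy tee of the full square $[1,2]\times[-1,0]$; take from the
elbows of that square.
\end{description}

We check that no cell pays more than it has. An end pays only its base. A
bar that pays at all has $N^\times\leqs2$, hence charge at least~$2$, and
it pays at most one fork and two slots. A tee with $j=0$ has charge at
least~$1$ and pays at most one slot. A tee with $j=1$ pays only under~F4,
when its charge is~$1$, and the recipient is the live orthogonal neighbor
adjacent to its live outer cell.

An elbow with dead inner cell pays only when its charge is at least~$2$.
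It pays at most once in the direction of each live orthogonal neighbor,
because that neighbor is a bar in~F2 and the fork itself in~F4. An elbow
with live inner cell lies in exactly one full square. Lemma~1 covers
these elbows, since a heavy tee has only one live orthogonal neighbor
outside its square.

Finally, suppose that $z$ pays under F3 both $v$ and a second fork~$w$.
Then $w$ is a diagonal neighbor of~$z$, its stem is an orthogonal
neighbor of~$z$, and the next two cells in line beyond its stem are live.
We have $w\neq(0,2)$, since that tee has the dead outer cell $(-1,1)$.
The stem of $w$ is not $(1,0)$, because $(1,-1)$ is live, nor $(1,2)$,
because $(-1,2)$ is dead. So the stem is $(2,1)$. If $w=(2,0)$ then
$(2,2)$ and $(2,3)$ are live, and $(1,2)$ has six live neighbors. If
$w=(2,2)$ then $(2,0)$ and $(2,-1)$ are live, and $(1,0)$ has six. Both
are impossible.

All charges are now nonnegative, so $13M\leqs9P$ and
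$\delta(5)=9/13$.~~\Qed

\sect{3. Proof that $\delta(4)=3/5$.}

Now let $n=4$. We start afresh, putting charges on live cells and on
squares. A live cell $x$ gets
$$
6-2N^+(x)-N^\times(x),
$$
and a square with $k$ live cells gets $(k-2)(k-3)$. This is $6$ for
$k=0$, is $2$ for $k=1$ or~$4$, and is $0$ otherwise.

{\bf Lemma 2.} {\sl The total charge per period is $6P-10M$.}

{\em Proof}\/: There are $P$ squares per period, and $\sum k=4M$.
Orthogonal neighbors share two squares and diagonal neighbors share one,
so $\sum k(k-1)=\sum_x(2N^+(x)+N^\times(x))$. Since
$(k-2)(k-3)=k(k-1)-4k+6$, the total is $6M-16M+6P$.~~\Qed

A dot has charge at least~$2$, an end has $4-N^\times\geqs1$, and a bar
or elbow has $2-N^\times\geqs0$. The only negative charges are $-2$ on a
cross and $-1$ on a tee with a live diagonal neighbor. If that neighbor
is an outer cell we call the tee a {\em hook}. Everything except the
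hooks is handled by three rules.
\begin{description}
\item[\rm D.] A dot gives $1/2$ to each of the four squares containing
it.
\item[\rm T.] A tee with a live inner cell lies in a full square, and
takes $1$ from it.
\item[\rm X.] A cross takes $1$ from each orthogonal neighbor that is an
end. If the cross is at $(0,0)$ and neither $(1,0)$ nor $(0,1)$ is an
end, it takes $1/2$ from the square $[1,2]\times[1,2]$; likewise in the
other three quadrants.
\end{description}
In rule~X, if $(1,0)$ is not an end then it is saturated by $(0,0)$,
$(0,\pm1)$ and $(2,0)$. So the square named there has the dead cells
$(1,1),(2,1),(1,2)$ and is sparse. A cross receives at least~$2$: it
draws on four squares if no orthogonal neighbor is an end, and on two
squares if exactly one is.

Each hook has a unique coordinate system, its {\em frame}, in which it is
$v=(0,0)$, its stem is $s=(0,1)$, and its live outer cell is $h=(1,-1)$.
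Thus $(-1,0)$ and $b=(1,0)$ are live, while $(\pm1,1)$, $(-1,-1)$ and
$(0,-1)$ are dead. Figure~1 names some further cells. Note that if $g$ is
live then $b$ is saturated, so $(2,0)$ and $(2,-1)$ are dead.
$$
\begin{array}{r|ccccc}
3&\lv&\lv&\lv&&\\
2&\dd&s'&\dd&g'&\\
1&\dd&s&\dd&g&t\\
0&\lv&v&b&\dd&r\\
-1&\dd&\dd&h&\dd&r'\\
-2&\lv&\lv&\lv&\dd&r''\\ \hline
&-1&0&1&2&3
\end{array}
$$
\centerline{Figure 1: The frame of a hook. The marks $\lv$ (live) and
$\dd$ (dead)}
\centerline{show the states when none of H1--H6 applies.}

The hook takes $1$ by the first of the following rules that applies.
\begin{description}
\item[\rm H1.] If $g$ is live and $[-1,0]\times[-2,-1]$ is sparse, take
from that square.
\item[\rm H2.] If $g$ is live and $(1,-2)$ is dead, take from the
end~$h$.
\item[\rm H3.] If $s'$ is dead, take from the end~$s$.
\end{description}
From here on $s'$ is live, so $s$ is saturated and $(\pm1,2)$ are dead.
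\begin{description}
\item[\rm H4.] If one of $(-1,3),(0,3),(1,3)$ is dead, take from~$s'$.
\item[\rm H5.] If $[1,2]\times[1,2]$ is sparse, take from that square.
\end{description}
From here on $g$ and $g'$ are live. Since H1 and H2 do not apply,
$(-1,-2)$, $(0,-2)$ and $(1,-2)$ are live. Thus $h$ is saturated and
$(2,-2)$ is dead.
\begin{description}
\item[\rm H6.] If $[2,3]\times[-1,0]$ is sparse, take from that square.
\end{description}
From here on $r$ and $r'$ are live.
\begin{description}
\item[\rm H7.] If $t$ is dead then $g$ is an end with base~$g'$. Take
from~$g$, provided that $g$ pays no hook under~H2.
\item[\rm H8.] Suppose that $t$ is dead and $g$ pays a hook under~H2.
That hook is a live inner cell of~$g$, so it is $(3,2)$, and its frame is
the image of ours under $(x_1,x_2)\mapsto(3-x_1,2+x_2)$. Hence $(3,3)$ is
live and $(4,1),(4,3)$ are dead. Since that hook did not use~H1, $(4,0)$
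is live. If $(4,-1)$ is dead, take from~$r$, an elbow of charge~$1$ with
live outer cell~$g$. If $(4,-1)$ is live, take from the full square
$[3,4]\times[-1,0]$.
\end{description}
From here on $t$ is live, so $g$ is saturated and $(3,2)$ is dead. Since
$r$ is adjacent to $g,t,r'$, at most one of $(4,1),(4,0),(4,-1)$ is live.
\begin{description}
\item[\rm H9.] If $(4,0)$ is live then $t$ is saturated. Take from the
square $[3,4]\times[1,2]$, whose only live cell is~$t$.
\item[\rm H10.] If $(4,-1)$ is dead, take from~$r'$.
\end{description}
From here on $(4,-1)$ is live and $(4,0),(4,1)$ are dead.
\begin{description}
\item[\rm H11.] If $r''$ is dead, take from~$r'$, an elbow with dead
outer cell and $N^\times\leqs1$.
\item[\rm H12.] If $(5,0)$ is dead, take from the sparse square
$[4,5]\times[0,1]$.
\item[\rm H13.] Otherwise $(4,-1)$ is saturated by $r,r',r'',(5,0)$, and
is an end with base~$r'$. Take from it.
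\end{description}

Every negative charge has now been made up, and it remains to show that
no cell or square is overdrawn. We repeatedly use the fact that a frame
determines its hook. Thus two hooks drawing on one source under the same
rule are related by a nontrivial symmetry fixing that source.

Rules H4 and H10 are best treated together. Let $(y,u,x)$ be the three
collinear cells $(v,s,s')$ in H4 and $(t,r,r')$ in~H10, and say that $x$
pays {\em along} $(y,u,x)$. In both rules:
\begin{itemize}
\item the four cells flanking $u$ and $x$, off this line, are dead;
\item $x$ is an end, or a bar with $N^\times\leqs1$;
\item $y$ is live, and has a live diagonal neighbor ($h$ or $g'$) not
adjacent to~$u$.
\end{itemize}

{\bf Lemma 3.} {\sl At most one payment is made along any $(y,u,x)$.}

{\em Proof}\/: Under H4 the recipient is $y$ itself. Two recipients under
H10 would be mirror images in the line $x_1=3$, and $t$ would have the
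five live neighbors $g,g',r,(4,1),(4,2)$.

Suppose then that $v$ uses H10 and that $t$ is a hook with stem~$r$. The
live outer cell of $t$ is~$g'$, so its frame is the image of ours under
$(x_1,x_2)\mapsto(3-x_1,1-x_2)$. The role of $g$ in that frame is played
by the live cell~$b$. Since $g'$ is adjacent to $g$, $t$ and $(1,3)$, one
of $(3,3)$ and $(2,3)$ is dead. In the frame of~$t$ these cells are
$(0,-2)$ and $(1,-2)$. So $t$ uses H1 or~H2, and not~H4.~~\Qed

We now go through the possible sources. Tees and crosses pay nothing, and
dots can afford rule~D.

{\em Ends.} Suppose first that both inner cells of the end are live. It
can then pay only under X, H3 or~H13. Under X and H3 the recipient is its
base. Under H13 the base is a tee with $N^\times=0$, which draws nothing,
and a second recipient under H13 would require $(5,-2)$ to be live. So
the end pays at most~$1$.

If exactly one inner cell is live, only H2 and H7 are possible. Each
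applies at most once, since the live inner cell fixes the frame. By the
proviso in~H7 they do not both apply.

If both inner cells are dead, the end has charge at least~$2$. It pays at
most twice under~H7, and by Lemma~3 at most once under H4 and~H10
together. Suppose that all three payments occur, and use the frame of one
of the H7 recipients; the other is its mirror image in $x_1=2$. Then
$(y,u,x)=((2,3),g',g)$. The cell $(1,3)$ is saturated by $s'$, $(0,3)$,
$g'$ and~$y$, so $(1,4)$ is dead. By symmetry $(3,4)$ is dead. This
contradicts the third property of~$y$ listed above.

{\em Bars.} A bar pays only under H4 and~H10, and by Lemma~3 at most once
in each of its two directions. If it pays once, its charge is at
least~$1$. If it pays twice, all its diagonal neighbors are dead and its
charge is~$2$.

{\em Elbows.} An elbow pays under H8 only if its outer cell is live, and
under H11 only if that cell is dead. A second recipient under H8 would be
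the mirror image of~$v$ in the line through $r$ and~$g$. This reflection
takes $g'$ to the dead cell $(1,1)$, so there is none. A second recipient
under H11 is the mirror image of~$v$ under the reflection that fixes $r'$
and exchanges $r$ with $(4,-1)$. This takes the dead cell $(2,0)$ to
$(4,-2)$, so $r'$ then has $N^\times=0$ and charge~$2$.

{\em Full squares.} A full square $Q$ has charge~$2$ and pays under T
and~H8. Each of its cells has at most one live neighbor outside~$Q$. The
outside neighbor of a tee in~$Q$ is adjacent to both cells of one side
of~$Q$, so distinct tees use up disjoint sides.

A payment under H8 is attached to the cell $r\in Q$. Its outside
neighbor~$g$ touches $Q$ diagonally, so $r$ lies on none of the sides
just described. The reflection used for elbows shows that $r$ is attached
to only one payment.

We claim that neither of the two cells sharing a side of~$Q$ with $r$ is
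attached to an H8 payment. The cell $r'$ is not, since $(2,-2)$ is dead.
If $(4,0)$ were, the same fact would prevent $r$ from playing the role
of~$r'$ in the second frame. That frame would therefore be our mirror
image in $x_1=7/2$. But $(3,3)$ is live and $(4,3)$ is dead, which proves
the claim. So if $Q$ has $0$, $1$ or~$2$ tees, it makes at most $2$, $1$
or~$0$ payments under H8 respectively.

{\em Sparse squares.} Let $Q$ be sparse. Each payment by $Q$, except
under~H9, passes {\em through} a side consisting of two dead cells. In
the recipient's coordinates this is the upper side for~H1, the left side
for H5, H6 and~H12, and both the left and lower sides for~X. In every
case the two cells just across the side are live.

Consider the next two cells beyond these. Under X and H5 both are dead.
Under H1, H6 and H12 exactly one is live; call these three kinds of
payment {\em lateral}. Let $z$ be this live cell and $x$ the cell between
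$z$ and~$Q$. The pair $(x,z)$ is $(v,s)$, $(b,v)$ or $(t,g)$
respectively. So $x$ is a tee in~H1, $x$ is an elbow and $z$ a tee in~H6,
and both are elbows in~H12. The side therefore determines both the rule
and the frame, and we conclude:
\begin{quote}
$(*)$ A side carries at most one lateral payment, and carries none if it
carries a payment under X or~H5.
\end{quote}
The recipients under X and H5 are among the four cells that touch $Q$
diagonally, and each side carries at most two payments under~H5. There
are three cases.

(i) {\em $Q$ has no live cell.} Let $j$ sides carry H5 payments. Lateral
payments total at most $4-j$. The four cells touching $Q$ diagonally take
at most $1/2$ each, except for at most $2j$ hooks that take~$1$. The
total is at most $(4-j)+2+j=6$, as required.

(ii) {\em $Q$ has one live cell and makes no payment under H9.} Take
$Q=[1,2]\times[1,2]$ with $(2,2)$ live. Only the left and lower sides can
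carry payments, and the only possible recipient under~X is $(0,0)$.

Suppose that $Q$ pays under~X. By $(*)$ its only other payments are
under~H5, to $(0,3)$ and $(3,0)$. The total exceeds~$2$ only if both are
made, and it is then~$5/2$. In that case $(2,2)$ is the cell $g$ of both
hooks, so $(2,3)$ and $(3,2)$ are dead. Thus $(2,2)$ is a dot, and rule~D
supplies the missing~$1/2$.

Suppose that $Q$ does not pay under~X. The two sides cannot both carry H5
payments, for then $(0,0)$ would be a cross with $(2,0)$ and $(0,2)$
live, and X would apply. So the total can exceed~$2$ only if one side,
say the left, carries two H5 payments and the lower side carries a
lateral one. Then $(0,0)$ is a hook in the position of Figure~1, and
$(2,0)$ is live. For the lateral payment we have $z=(1,-1)$, and
$x=(1,0)$ is a tee, so the rule is~H1. The frame of~$x$ is the image of
ours under $(x_1,x_2)\mapsto(1-x_1,-x_2)$. Its cell $g$ is therefore
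$(-1,-1)$, which is dead. So H1 does not apply, a contradiction.

(iii) {\em $Q$ pays under H9.} Use the frame of the recipient, so that
$Q=[3,4]\times[1,2]$ and $(4,-1)$ is dead. Let $\tau$ be the reflection
$(x_1,x_2)\mapsto(x_2+2,x_1-2)$. It fixes $t$ and exchanges the upper and
right sides of~$Q$. Since $\tau(r')=(1,1)$ is dead, there is no second
payment under~H9.

The cell $g'$ is adjacent to $g,t,(1,3)$, so $(2,3)$ and $(3,3)$ are not
both live. The cell $(4,0)$ is adjacent to $t,r,r'$, so $(5,0)$ and
$(5,1)$ are not both live. An H5 payment requires four live cells in a
line, centered across the side that carries it, so $Q$ makes none. By
$(*)$ it remains only to exclude lateral payments through both the upper
and right sides.

Suppose that both occur. Then $(3,3),(4,3),(5,1),(5,2)$ are live, and
$(2,3),(5,0)$ are dead. In a lateral payment the two cells across the
side extend to three live cells in a line, namely $(-1,0),v,b$ or
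$b,h,(1,-2)$ or $t,r,r'$ in the recipient's frame. For the upper side
these must be $(3,3),(4,3),(5,3)$, in that order. This fixes the frame
for each rule, and we find that
\begin{center}
\begin{tabular}{l}
H1 requires $(4,4)$ and $(6,4)$ to be live;\\
H6 requires $(1,2)$ to be live;\\
H12 requires $(6,3)$ to be live and $(5,4),(6,4)$ to be dead.
\end{tabular}
\end{center}
The requirements for the right side are the images of these under~$\tau$,
which fixes $(5,3)$ and $(6,4)$.

Since $(1,2)$ and $\tau(1,2)=(4,-1)$ are dead, neither payment is
under~H6. If both are under~H1, then $(5,3)$ has the five live neighbors
$(4,3)$, $(5,2)$, $(4,4)$, $(6,2)$, $(6,4)$. If one is under H1 and the
other under~H12, they disagree about $(6,4)$. If both are under~H12, they
disagree about $(6,3)=\tau(5,4)$. So $Q$ pays at most~$2$.

All final charges are nonnegative, and Lemma~2 gives $10M\leqs6P$. This
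proves $\delta(4)=3/5$ and completes the proof of Theorem~1.~~\Qed\,\Qed

\sect{4. Finite boards, Conjecture B, and further questions.}

Let $\eta(m)$ be the largest number of live cells on an $m\times m$ board
such that each has at most half of its neighbors on the board live.
Conjecture~1 of~\cite{IPW} asserts that $\eta(m)/m^2\to3/5$ and that
$\eta(m)\geqs3m^2/5-C$ for some constant~$C$. That paper proves the
inequality for $m\equiv3\bmod5$, using parallel ``ladders'' between two
live borders. Bending the ladders into rings gives it for all~$m$.

{\bf Theorem 2.} {\sl There is a constant $C$ such that for all $m$
$$
\frac35m^2-C\leqs\eta(m)\leqs\frac35(m+1)^2.
$$}

{\em Proof}\/: The upper bound follows from Theorem~1. For the lower
bound, let $f(m)$ be the largest size of a subset of the board with
$d(S)\leqs4$, and put $F(m)=(3m^2+4m)/5$. We first show that $f-F$ is
bounded below.

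For odd $m\geqs11$, take the board $[0,m-1]^2$ and make the following
cells live: the borders of $[0,m-1]^2$ and $[3,m-4]^2$; the rungs
$(x,1),(x,2)$ for $x=4,6,\ldots,m-5$; the cells $(2,1)$ and $(1,2)$; and
the images of all these under the symmetries of the board. Figure~2 shows
that no live cell has more than four live neighbors.
$$
\begin{array}{cccccccc}
\lv&\lv&\lv&\lv&\dd&&&\\
\lv&\dd&\dd&\lv&\dd&&&\\
\lv&\lv&\lv&\lv&\dd&\dd&\dd&\dd\\
\lv&\dd&\dd&\lv&\lv&\lv&\lv&\lv\\
\lv&\lv&\dd&\dd&\lv&\dd&\lv&\dd\\
\lv&\dd&\lv&\dd&\lv&\dd&\lv&\dd\\
\lv&\lv&\lv&\lv&\lv&\lv&\lv&\lv
\end{array}
$$
\centerline{Figure 2: One corner of the ring}

The ring has $4(m-1)+4(m-7)+4(m-7)+8=12m-52$ cells, and none is adjacent
to $[5,m-6]^2$. Since $12m-52=F(m)-F(m-10)$, it follows that $f-F$ is
bounded below on odd~$m$.

A straight ladder in a $4\times l$ strip, made of the two long edges and
alternate rungs, has at least $3l$ cells and $d\leqs4$. Placing two
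ladders beside a smaller board, with dead lines between the three pieces,
gives $f(m)\geqs f(m-5)+3m+3(m-5)$. As $F(m)-F(m-5)=6m-11$, this deals
with even~$m$.

Finally, make the border of the $m\times m$ board live except for its
corners, leave the next layer dead, and fill the rest optimally. This
gives $\eta(m)\geqs4m-8+f(m-4)$, and $4m-8+F(m-4)=(3m^2-8)/5$.~~\Qed

In higher dimensions, let $\Delta_k(n)$ be the largest upper density of a
set $S\subseteq\Z^k$ in which each point has at most $n$ points of~$S$ at
Euclidean distance~$1$. The checkerboard gives $\Delta_k(n)\geqs1/2$, and
Conjecture~B of~\cite{E} predicts equality whenever $n<k$. The true range
is much shorter. It follows from Huang's theorem~\cite{H} and the
construction of Chung, F\"uredi, Graham and Seymour~\cite{CFGS} for the
cube; our only addition is a way of moving that construction to $\Z^k$
without raising the degree.

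{\bf Theorem 3.} {\sl For $k\geqs1$ and $n\geqs0$ we have
$\Delta_k(n)=1/2$ if and only if $k>n^2$. If $k\leqs n^2$ then
$\Delta_k(n)\geqs1/2+6^{-k}$. In particular Conjecture~B fails for $k=3$,
$n=2$.}

{\em Proof}\/: Huang proved that any set of more than $2^{k-1}$ vertices
of the $k$-cube contains a vertex with at least $\sqrt k$ neighbors in
the set. Tiling $\Z^k$ by cubes gives $\Delta_k(n)=1/2$ for $k>n^2$.

For $k\leqs n^2$, divide the coordinates into at most $n$ nonempty groups
$G_j$, each of size at most~$n$. Let $z_i=1$ if $x_i\equiv0,1,2\bmod6$,
and $z_i=0$ otherwise. Put
$$
\phi(x)=2\prod_j\Bigl(1-\prod_{i\in G_j}z_i\Bigr)-1,
$$
so that $\phi=-1$ if some group consists of ones and $\phi=1$ otherwise.
At most $n$ of the $z_i$ can change $\phi$ when changed singly: they lie
in one group if $\phi=-1$, and in distinct groups if $\phi=1$. Also, at
most one of the two steps $x_i\mapsto x_i\pm1$ changes~$z_i$. So $\phi$
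differs from $\phi(x)$ at no more than $n$ of the points at distance~$1$
from~$x$.

It follows that both level sets of
$\psi(x)=(-1)^{x_1+\cdots+x_k}\phi(x)$ obey the degree bound. The mean of
$(-1)^{x_i}$ is~$0$ and that of $(-1)^{x_i}z_i$ is~$1/6$, so $\psi$ has
mean $\pm2\cdot6^{-k}$. One of its level sets therefore has density
$1/2+6^{-k}$.~~\Qed

We have not classified the periodic sets attaining $\delta(4)$; the
examples in \cite[\S3]{E} show that there are many. Nor do our arguments
settle the question in \cite[\S5]{E} of whether a Life oscillator can
have average density greater than~$1/2$. There the degree condition links
two different generations, so the saturation arguments used above are not
available.

\end{document}
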